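\documentclass[twoside]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\db}{db}

\begin{document}

\title[The Structure Theorem beyond quasi-Hopf algebras]{The Structure Theorem for quasi-Hopf bimodules beyond quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

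\begin{abstract}
Saracco proved that the Structure Theorem for quasi-Hopf bimodules holds over a quasi-bialgebra exactly when the latter has a preantipode, and he conjectured that this condition is strictly weaker than being a quasi-Hopf algebra. We prove the conjecture over every field, in two strong forms. First, we construct a quasi-bialgebra with a preantipode and no quasi-antipode which is free of finite rank over a central polynomial ring in one variable. Its Gelfand-Kirillov dimension is one, and this is optimal: we show that in Gelfand-Kirillov dimension zero a preantipode always comes from a quasi-antipode. Secondly, we construct an affine noetherian quasi-bialgebra with preantipode whose category of modules is not monoidally equivalent to that of any quasi-Hopf algebra. In both cases the obstruction lies in a Picard group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

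A bialgebra $A$ over a field $\K$ has an antipode precisely when $V\mapsto V\otimes A$ is an equivalence from vector spaces to Hopf modules. For the quasi-bialgebras of Drinfel'd \cite{Dri}, Hopf modules have to be replaced by quasi-Hopf bimodules, and the relevant functor becomes
$$-\otimes A\colon {}_A\M\longrightarrow {}_A^{}\M_A^A.$$
Hausser and Nill \cite{HN} proved that it is an equivalence when $A$ is a quasi-Hopf algebra, that is, when $A$ has a quasi-antipode $(s,\alpha,\beta)$.

The exact hypothesis was found by Saracco \cite[Theorem 3.9]{Sa1}, following work of Ardizzoni and Pavarin \cite{AP} in the dual setting. His Structure Theorem says that $-\otimes A$ is an equivalence if and only if $A$ has a \emph{preantipode}, a single linear map $S\colon A\to A$ subject to three identities. In \cite{Sa3} he added characterizations in terms of Frobenius functors and Hopf monads.

These results do not tell whether the Structure Theorem holds for anything other than quasi-Hopf algebras. A preantipode is known to force a quasi-antipode when $A$ is finite-dimensional (Schauenburg \cite[Theorem 3.1]{Sch1}) and when the reassociator is central \cite[Proposition 4.13]{Sa1}. Saracco conjectured that it does not do so in general \cite[Conjecture 4.5]{Sa1}. The question is recorded as undecided in \cite{Sa3}, and we know of no later solution. For dual quasi-bialgebras the two notions were separated by Schauenburg \cite[Section 4.5]{Sch2}, by means of a comodule whose dual object has a different dimension. That example is infinite-dimensional and does not dualize.

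We prove the conjecture and determine the smallest growth at which the two notions part. Over an arbitrary field, our results are the following (Theorem \ref{th:main}).
\begin{itemize}
\item[(1)] A quasi-bialgebra of Gelfand-Kirillov dimension zero satisfies the Structure Theorem if and only if it is a quasi-Hopf algebra.
\item[(2)] In Gelfand-Kirillov dimension one this fails, even for algebras which are free of finite rank over a central subalgebra $\K[z]$.
\item[(3)] The failure cannot be repaired by a change of progenerator. Some quasi-bialgebra, finite over an affine central subalgebra, satisfies the Structure Theorem although its module category is not monoidally equivalent to that of any quasi-Hopf algebra.
\end{itemize}
The invariant which replaces the dimension of a module is the determinant of a \emph{family} of modules, parametrized by a commutative ring $R$. Over a quasi-Hopf algebra, a family and its dual have inverse determinants in $\Pic(R)$. A preantipode imposes no such relation.

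Section \ref{sec:prel} fixes the notation and recalls what we need about duals and monoidal Morita equivalence.

In Section \ref{sec:general} we give a criterion for the existence of a preantipode and an obstruction to the existence of a quasi-antipode (\ref{sec:duals}). We then prove (1), which extends Schauenburg's theorem from finite-dimensional to locally finite algebras (\ref{sec:locfin}).

Section \ref{sec:one} contains the example for (2). It is the endomorphism algebra of a projective module over a Hopf algebra built from Fermat curves. As a by-product, the class of quasi-Hopf algebras is not closed under monoidal Morita equivalence.

Section \ref{sec:morita} contains the example for (3). It is an explicit subalgebra of a twisted Hopf algebra built from $GL_4$. This section does not depend on Section \ref{sec:one} and gives by itself a short proof of the conjecture.

\section{Preliminaries}\label{sec:prel}

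Throughout, $\K$ is an arbitrary field, $\otimes=\otimes_\K$, and all functors are $\K$-linear. We follow the conventions of \cite{Sa1}, whose statements we cite with the numbering of the arXiv version.

A \textbf{quasi-bialgebra} is an algebra $A$ with algebra maps $\Delta\colon A\to A\otimes A$, written $\Delta(a)=a_1\otimes a_2$, and $\varepsilon\colon A\to\K$, and with an invertible element $\Phi\in A^{\otimes3}$, subject to the following conditions. The map $\varepsilon$ is a counit for $\Delta$, applying $\varepsilon$ to any one leg of $\Phi$ gives $1\otimes1$, and
\begin{gather}
(\id\otimes\Delta)(\Delta(a))\,\Phi=\Phi\,(\Delta\otimes \id)(\Delta(a)),\notag\\
(\id\otimes \id\otimes \Delta)(\Phi)\,(\Delta\otimes \id\otimes \id)(\Phi)=(1\otimes \Phi)\,(\id\otimes \Delta\otimes \id)(\Phi)\,(\Phi\otimes 1).\label{eq:pent}
\end{gather}
We write $\Phi=\Phi^1\otimes\Phi^2\otimes\Phi^3$ and $\Phi^{-1}=\phi^1\otimes\phi^2\otimes\phi^3$. A \textbf{preantipode} is a linear map $S\colon A\to A$ with
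\begin{equation}\label{eq:pre}
a_1S(ba_2)=\varepsilon(a)S(b)=S(a_1b)a_2,\qquad \Phi^1S(\Phi^2)\Phi^3=1.
\end{equation}
A \textbf{quasi-antipode} consists of an algebra antiendomorphism $s$, which we do not assume bijective, and of $\alpha,\beta\in A$ with
\begin{gather}
s(a_1)\alpha a_2=\varepsilon(a)\alpha,\qquad a_1\beta s(a_2)=\varepsilon(a)\beta,\label{eq:qa1}\\
\Phi^1\beta s(\Phi^2)\alpha\Phi^3=1,\qquad s(\phi^1)\alpha\phi^2\beta s(\phi^3)=1.\label{eq:qa2}
\end{gather}
If one exists, $A$ is a \textbf{quasi-Hopf algebra} and $S(a)=\beta s(a)\alpha$ is a preantipode \cite[Theorem 4.3]{Sa1}.

Let $U$ be a Hopf algebra with antipode $s$. A \textbf{gauge transformation} is an invertible $J=J^1\otimes J^2\in U\otimes U$ with $(\varepsilon\otimes\id)(J)=1=(\id\otimes\varepsilon)(J)$. Write $J^{-1}=\bar J^1\otimes\bar J^2$. By \cite{Dri}, the algebra $U$ becomes a quasi-Hopf algebra $U_J$, with the same $\varepsilon$ and $s$, if we put
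\begin{equation}\label{eq:twist}
\begin{gathered}
\Delta_J(a)=J\Delta(a)J^{-1},\qquad \alpha=s(\bar J^1)\bar J^2,\qquad \beta=J^1s(J^2),\\
\Phi_J=(1\otimes J)\,(\id\otimes\Delta)(J)\,(\Delta\otimes\id)(J^{-1})\,(J^{-1}\otimes1).
\end{gathered}
\end{equation}

A quasi-bialgebra $A$ is a coalgebra in the monoidal category of $A$-bimodules under $\otimes$. Its right comodules there form the category ${}_A^{}\M_A^A$ of \textbf{quasi-Hopf bimodules}. Put $\cl{A\otimes A}=(A\otimes A)/(A\otimes A)\Delta(\ker\varepsilon)$.

\begin{theorem}\label{th:structure}\emph{(\cite[Theorem 3.9 and Remark 3.8]{Sa1})}
The functor $-\otimes A\colon{}_A\M\to{}_A^{}\M_A^A$ is an equivalence if and only if $A$ has a preantipode $S$. In this case the map $\hat\eta\colon A\otimes A\to\cl{A\otimes A}\otimes A$ below is bijective, with the stated inverse:
\begin{equation}\label{eq:eta}
\begin{gathered}
\hat\eta(a\otimes b)=\cl{a\Phi^1\otimes b_1\Phi^2}\otimes b_2\Phi^3,\\
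\hat\eta^{-1}(\cl{a\otimes b}\otimes c)=aS(\phi^1b)\phi^2c_1\otimes\phi^3c_2.
\end{gathered}
\end{equation}
\end{theorem}

\subsection{Families of modules and monoidal Morita equivalence}\label{sec:families}

Let $A$ be a quasi-bialgebra and $R$ a commutative algebra. The category ${}_{A\otimes R}\M$ is monoidal, with tensor product $\otimes_R$, unit $R$, and associativity constraint given by the action of $\Phi$. An object which is finitely generated and projective over $R$ will be called an \textbf{$R$-family}.

A \textbf{dual} of an object $V$ is an object $V^\vee$ with morphisms $\ev\colon V^\vee\otimes_RV\to R$ and $\db\colon R\to V\otimes_RV^\vee$ satisfying the two zigzag identities. It is unique up to isomorphism. If $A$ is quasi-Hopf, every $R$-family $V$ has the dual $V^*=\Hom_R(V,R)$, where
\begin{equation}\label{eq:dual}
(af)(v)=f(s(a)v),\qquad \ev(f\otimes v)=f(\alpha v),\qquad \db(1)=\sum\beta v_i\otimes v^i
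\end{equation}
for dual bases $v_i,v^i$. Indeed, \eqref{eq:qa1} gives the linearity of $\ev$ and $\db$, and \eqref{eq:qa2} gives the zigzag identities.

Two quasi-bialgebras $A$ and $B$ are \textbf{monoidally Morita equivalent} if there is a monoidal equivalence $\omega\colon{}_A\M\to{}_B\M$. By Morita theory, $\omega\cong Q\otimes_A-$ for a progenerator $Q$ of right $A$-modules. Hence there is an $m$ such that, as vector spaces and naturally in $V$,
\begin{equation}\label{eq:summand}
\omega(V)\text{ is a summand of }V^{m}\quad\text{and}\quad V\text{ is a summand of }\omega(V)^{m}.
\end{equation}
An $A\otimes R$-module is an $A$-module on which $R$ acts by endomorphisms, and $V\otimes_RW$ is the coequalizer of the two actions of $R$ on $V\otimes W$. Therefore $\omega$ induces a monoidal equivalence ${}_{A\otimes R}\M\to{}_{B\otimes R}\M$. It commutes with $-\otimes_RM$ for every $R$-module $M$, in particular with base change, and it preserves $R$-families by \eqref{eq:summand}.

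The next lemma is a form of the usual reconstruction of a quasi-bialgebra from its module category (cf.\ \cite{Dri} and \cite[Section XV.1]{Ka}).

\begin{lemma}\label{lem:transport}
Let $H$ be a bialgebra and $Q$ a progenerator of right $H$-modules. Assume that $Q\otimes_H\K\cong\K$ and that
\begin{equation}\label{eq:grouplike}
Q\otimes_H(H\otimes H)\cong Q\otimes Q
\end{equation}
as right $H\otimes H$-modules, where $H$ acts on $H\otimes H$ through $\Delta$. Then $A=\End_H(Q)$ has a quasi-bialgebra structure for which $\omega=Q\otimes_H-\colon{}_H\M\to{}_A\M$ is a monoidal equivalence.
\end{lemma}

\begin{proof}
Identify $\omega(\K)$ with $\K$. From \eqref{eq:grouplike} we get natural isomorphisms of vector spaces $\varphi_{V,W}\colon\omega(V)\otimes\omega(W)\to\omega(V\otimes W)$. Let $\kappa$ be the scalar $\varphi_{\K,\K}$. After replacing $\varphi_{V,W}$ by $\kappa\,\varphi_{V,W}\circ(\varphi_{V,\K}^{-1}\otimes\varphi_{\K,W}^{-1})$, we may assume that $\varphi_{V,\K}$ and $\varphi_{\K,W}$ are identities.

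The natural linear endomorphisms of $\omega(V_1)\otimes\dots\otimes\omega(V_r)$ form the algebra $A^{\otimes r}$. So we may define $\varepsilon$ by the action on $\omega(\K)$, and $\Delta$ and $\Phi$ by
$$\Delta(a)=\varphi^{-1}\circ a\circ\varphi,\qquad \varphi\circ(\id\otimes\varphi)\circ\Phi=\varphi\circ(\varphi\otimes\id).$$
The counit axioms follow from the normalization, and quasi-coassociativity follows from the definition of $\Phi$. Both sides of \eqref{eq:pent} equal the map comparing the two extreme bracketings of the fourfold iterate of $\varphi$. By construction, $(\omega,\varphi)$ is a monoidal functor to ${}_A\M$.
\end{proof}

\section{Preantipodes, quasi-antipodes and duals}\label{sec:general}

\subsection{A criterion and an obstruction}\label{sec:duals}

For $A$ finite-dimensional and $Z=\K$, the following criterion is essentially in \cite[Theorem 3.1]{Sch1}. Preantipodes of dual quasi-bialgebras are obtained from dual objects in a similar way in \cite{Sa2}.

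\begin{proposition}\label{prop:criterion}
Let $Z$ be a central subalgebra of a quasi-bialgebra $A$. If the regular module $A$ has a dual in ${}_{A\otimes Z}\M$, then $A$ has a preantipode.
\end{proposition}

\begin{proof}
Write $\db(1)=\sum v_i\otimes w_i\in A\otimes_ZA^\vee$ and, for $b,v\in A$, put
$$S_b(v)=\sum v_i\,\ev(bw_i\otimes v).$$
Every endomorphism $f$ of the object $A$ has a transpose $f^\vee$, an endomorphism of the object $A^\vee$ with $(f\otimes\id)\db=(\id\otimes f^\vee)\db$ and $\ev(f^\vee\otimes\id)=\ev(\id\otimes f)$. As $f^\vee$ commutes with the action of $b$, we get $fS_b=S_bf$. This applies to all right multiplications, so $S_b$ is left multiplication by $S(b):=S_b(1)$. The $A$-linearity of $\db$ and of $\ev$ gives
\begin{gather*}
a_1S(ba_2)=\sum a_1v_i\,\ev(ba_2w_i\otimes1)=\varepsilon(a)S(b),\\
S(a_1b)a_2=\sum v_i\,\ev(a_1bw_i\otimes a_2)=\varepsilon(a)S(b).
\end{gather*}
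Lastly, $\Phi^1S(\Phi^2)\Phi^3=\sum\Phi^1v_i\,\ev(\Phi^2w_i\otimes\Phi^3)=1$ by a zigzag identity.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $\omega\colon{}_A\M\to{}_B\M$ be a monoidal equivalence, where $A$ and $B$ are quasi-bialgebras.
\begin{itemize}
\item[(i)] If $V$ is a finite-dimensional $A$-module, then $\dim\omega(V)=\dim V$.
\item[(ii)] If $B$ is quasi-Hopf and $V$ is an $R$-family over $A$ with a dual $V^\vee$, then $\omega(V^\vee)\cong\Hom_R(\omega(V),R)$ as $R$-modules.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Applying \eqref{eq:summand} to an $r$-th tensor power of $V$ gives
$$m^{-1}(\dim V)^r\le(\dim\omega(V))^r\le m(\dim V)^r.$$
Take $r$-th roots and let $r\to\infty$.

(ii) Both sides are duals of the $R$-family $\omega(V)$ in ${}_{B\otimes R}\M$.
\end{proof}

\subsection{The locally finite case}\label{sec:locfin}

An algebra has Gelfand-Kirillov dimension zero if and only if it is \textbf{locally finite}, that is, its finitely generated subalgebras are finite-dimensional. Every other algebra has Gelfand-Kirillov dimension at least one.

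\begin{theorem}\label{th:locfin}
A locally finite quasi-bialgebra with preantipode is a quasi-Hopf algebra.
\end{theorem}

\begin{proof}
Regard $P=\cl{A\otimes A}$ as a left $A$-module through the first tensor factor. Let $C$ be the subalgebra generated by the elements $(f\otimes g\otimes\id)(\Phi^{\pm1})$, where $f,g$ are linear forms on $A$. It is finitely generated, so $m=\dim C$ is finite, and $\Phi^{\pm1}\in A\otimes A\otimes C$. By \eqref{eq:pent} we have $(\id\otimes\id\otimes\Delta)(\Phi^{\pm1})\in A^{\otimes3}\otimes C$, whence $\Delta(C)\subseteq A\otimes C$. The maps \eqref{eq:eta} therefore restrict to mutually inverse $A$-linear maps between $A\otimes C$ and $P\otimes C$. Thus $P^m\cong A^m$.

In particular $P\cong A^re$ for an idempotent matrix $e$. Some finite-dimensional subalgebra $A_0$ contains the entries of $e$ and of two matrices giving mutually inverse isomorphisms between $(A^re)^m$ and $A^m$. Then $(A_0^re)^m\cong A_0^m$, and $A_0^re\cong A_0$ by the Krull-Schmidt Theorem. So there is an isomorphism of left $A$-modules $\gamma\colon P\to A$.

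The remaining step is Schauenburg's \cite[proof of Theorem 3.1]{Sch1}, and we repeat it for completeness. The action $b\triangleright\cl{x\otimes y}=\cl{x\otimes by}$ commutes with the first one. Hence $\gamma(b\triangleright p)=\gamma(p)s(b)$ for an algebra antiendomorphism $s$. With $\beta=\gamma(\cl{1\otimes1})$ we obtain $\gamma(\cl{x\otimes y})=x\beta s(y)$, and $a_1\beta s(a_2)=\varepsilon(a)\beta$ by the definition of $P$.

By \eqref{eq:pre}, the map $\xi\colon P\to A$, $\cl{x\otimes y}\mapsto xS(y)$, is well defined and satisfies $\xi(a_1\triangleright p)a_2=\varepsilon(a)\xi(p)$. It is $A$-linear, so $\xi(p)=\gamma(p)\alpha$ for some $\alpha\in A$. Taking $p=\gamma^{-1}(1)$ gives $s(a_1)\alpha a_2=\varepsilon(a)\alpha$. Moreover $S(y)=\beta s(y)\alpha$, which gives the first identity of \eqref{eq:qa2}. Finally, applying $\id\otimes\varepsilon$ to $p\otimes1=\hat\eta\hat\eta^{-1}(p\otimes1)$ yields
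$$p=\cl{\xi(\phi^1\triangleright p)\phi^2\otimes\phi^3}.$$
For $p=\gamma^{-1}(1)$, the image of this equality under $\gamma$ is the second identity of \eqref{eq:qa2}.
\end{proof}

\section{An example of Gelfand-Kirillov dimension one}\label{sec:one}

We are going to apply Lemma \ref{lem:transport} to a Hopf algebra $H$ and to a progenerator whose determinant has odd order. Fix an odd prime $\ell$ different from the characteristic of $\K$, put $N=\ell^2$, and let $q$ be a primitive $N$-th root of unity in an algebraic closure of $\K$. Set
$$K=\K(q),\qquad\Gamma=\Gal(K/\K),\qquad q_\sigma=\sigma(q),\qquad\Lambda=(\Z/N)^\Gamma,\qquad n=|\Lambda|,$$
where $\Lambda$ is the group of all functions $\Gamma\to\Z/N$. The group $\Gamma$ serves only to descend to $\K$. If $q\in\K$, all indices $\sigma$ below may be dropped.

\subsection{A Hopf algebra built from Fermat curves}

Consider the commutative algebra
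$$\mathcal R=K[c,z,x_\sigma,y_\sigma:\sigma\in\Gamma]\big/\big(c^2-c,\ x_\sigma^N-z,\ y_\sigma^N-z-c\big).$$
It is free of finite rank over $K[z]$. Let $G$ be the direct product of cyclic groups $\langle g_\sigma\rangle$ of order $N$, for $\sigma\in\Gamma$. Let $\widetilde H=\mathcal R\rtimes G$ be the skew group algebra in which
$$g_\sigma x_\sigma=q_\sigma x_\sigma g_\sigma,\qquad g_\sigma y_\sigma=q_\sigma^{-1}y_\sigma g_\sigma,$$
and $g_\sigma$ commutes with all other generators. Put $t=1-2c$, so that $t^2=1$. Declare the $g_\sigma$ to be group-like, let $\varepsilon$ vanish on $c,z,x_\sigma,y_\sigma$, and set
\begin{align*}
\Delta(c)&=c\otimes1+t\otimes c,&\Delta(x_\sigma)&=x_\sigma\otimes g_\sigma^{-1}+tg_\sigma\otimes x_\sigma,\\
\Delta(z)&=z\otimes1+t\otimes z,&\Delta(y_\sigma)&=y_\sigma\otimes g_\sigma^{-1}+tg_\sigma\otimes y_\sigma.
\end{align*}
These formulas are modelled on the quantized enveloping algebra of the Euclidean motions of the plane. Relations of this kind between powers of commuting skew-primitive elements occur in the work of Wang, Zhang and Zhuang \cite{WZZ}.

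\begin{lemma}
These formulas make $\widetilde H$ a Hopf algebra over $K$.
\end{lemma}

\begin{proof}
With $c_0=1-c$ and $c_1=c$, the formula for $\Delta(c)$ reads
\begin{equation}\label{eq:c}
\Delta(c_0)=c_0\otimes c_0+c_1\otimes c_1,\qquad\Delta(c_1)=c_0\otimes c_1+c_1\otimes c_0.
\end{equation}
So $\Delta(c)$ is a central idempotent and $t$ is group-like. Omit the index $\sigma$. The identities $xg\otimes g^{-1}y=gx\otimes yg^{-1}$ and $gy\otimes xg^{-1}=yg\otimes g^{-1}x$ show that $\Delta(x)$ and $\Delta(y)$ commute. The two summands of $\Delta(x)$ commute up to $q^2$, which is a primitive $N$-th root of unity. By the quantum binomial formula, $\Delta(x)^N=x^N\otimes1+t\otimes x^N=\Delta(z)$. Likewise $\Delta(y)^N=\Delta(z+c)$. The other relations are clearly preserved, and the coalgebra axioms hold on generators. The assignments
$$s(g)=g^{-1},\quad s(c)=c,\quad s(z)=-tz,\quad s(x)=-q^{-1}tx,\quad s(y)=-qty$$
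define an antiendomorphism, which satisfies the antipode axioms on generators.
\end{proof}

Let $\tau\in\Gamma$ act semilinearly on $\widetilde H$ by fixing $c$ and $z$ and replacing each index $\sigma$ by $\tau\sigma$. This respects the Hopf structure. By Galois descent, the fixed ring $H$ is a Hopf algebra over $\K$ with $K\otimes H=\widetilde H$. It is finitely generated and torsion-free over the central subalgebra $\K[z]$, hence free of finite rank.

For $a\in\Lambda$, let $e_a\in KG$ be the primitive idempotent with $g_\sigma e_a=q_\sigma^{a_\sigma}e_a$. Then
$$\Delta(e_a)=\sum_{b\in\Lambda}e_b\otimes e_{a-b},\qquad s(e_a)=e_{-a}.$$
The group $\Gamma$ acts on these idempotents by permuting the coordinates of $a$. In particular, $e_0$ and $e_\one$ belong to $H$, where $\one=(1,\dots,1)$.

Grade the algebra $T=c\mathcal R$ by $\Lambda$, giving $x_\sigma$ the degree $\delta_\sigma$ (the $\sigma$-th basis vector) and $y_\sigma$ the degree $-\delta_\sigma$. Then $e_au=ue_{a-b}$ for $u\in T_b$. In $T$ we have
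$$1=y_\sigma^{N-1}\cdot y_\sigma-x_\sigma\cdot x_\sigma^{N-1}\in T_{\delta_\sigma}T_{-\delta_\sigma},$$
so the grading is strong. Hence every $T_a$ is an invertible $T_0$-module, and $a\mapsto[T_a]$ is a group homomorphism $\Lambda\to\Pic(T_0)$.

\begin{lemma}\label{lem:units}
Every homogeneous unit of $T$ lies in $K^\times$. Consequently $T_0^\times=K^\times$, and $\Lambda\to\Pic(T_0)$ is injective.
\end{lemma}

\begin{proof}
We start with $C=K[x,y]/(y^N-x^N-1)$, in which we give $x^iy^j$ the weight $i-j\in\Z/N$. The monomials with $0\le i<N$ form a basis of $C$. They also form a basis of $K[x,y]/(y^N-x^N)$, the associated graded ring for the total degree. As $N$ is odd, a basis monomial is determined by its weight and its total degree. So the leading form of a nonzero element of pure weight is a multiple of a monomial, and it is not a zero divisor. Total degrees therefore add when we multiply by such an element. It follows that a unit of pure weight in $C$ is a scalar.

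For tuples $\lambda,\mu$ of $N$-th roots of unity indexed by $\Gamma$, define $p_{\lambda,\mu}\colon T\to C$ by $x_\sigma\mapsto\lambda_\sigma x$, $y_\sigma\mapsto\mu_\sigma y$ and $z\mapsto x^N$. If $u$ is a homogeneous unit of $T$, then $p_{\lambda,\mu}(u)$ is a unit of pure weight, hence a scalar. Evaluation at $(x,y)=(0,1)$ shows that this scalar does not depend on $\lambda$. Evaluation at $(-1,0)$ shows that it does not depend on $\mu$.

Write $u=\sum u_{I,J}(z)\prod_\sigma x_\sigma^{I_\sigma}y_\sigma^{J_\sigma}$ with $0\le I_\sigma,J_\sigma<N$, so that
$$p_{\lambda,\mu}(u)=\sum\lambda^I\mu^J\,u_{I,J}(x^N)\,x^{|I|}y^{|J|}.$$
The characters $(\lambda,\mu)\mapsto\lambda^I\mu^J$ are linearly independent, $K[x]$ embeds in $C$, and $x,y$ are not zero divisors in $C$. Hence $u_{I,J}=0$ for $(I,J)\neq(0,0)$, and $u_{0,0}$ is constant. For the last assertion, note that if $T_a$ is free, then its generator is a unit of $T$, because $T_aT_{-a}=T_0$.
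\end{proof}

\subsection{The progenerator}

We need to compare projective modules before extending scalars to $K$.

\begin{lemma}\label{lem:compare}
Let $\K\subseteq E\subseteq K$ be a field, and let $X,Y$ be finitely generated projective right $E\otimes cH$-modules with
$$K\otimes_EX\cong\bigoplus_{i=1}^rce_{a_i}\widetilde H,\qquad K\otimes_EY\cong\bigoplus_{i=1}^rce_{b_i}\widetilde H.$$
If $\sum a_i=\sum b_i$, then $X\cong Y$.
\end{lemma}

\begin{proof}
Put $e=ce_0$. Since $ce_a\in T_aT_{-a}e_a=T_aeT_{-a}$, the idempotent $e$ generates $c\widetilde H$ as an ideal. Hence it generates $cH$ as an ideal too. So $X\mapsto Xe$ is an equivalence onto the modules over $D=E\otimes eHe$. We have $K\otimes_ED\cong T_0$ and $ce_a\widetilde He\cong T_a$. Thus $D$ is commutative, and it is noetherian of Krull dimension one because it is finite and free over $E[z]$.

The $D$-modules $Xe$ and $Ye$ are projective of constant rank $r$, and both determinants become $T_{\sum a_i}$ over $T_0$. By Galois descent, the kernel of $\Pic(D)\to\Pic(T_0)$ is $H^1(\Gal(K/E),T_0^\times)$. This group vanishes by Lemma \ref{lem:units} and Hilbert's Theorem 90. So $Xe$ and $Ye$ have isomorphic determinants. By Serre's theorem \cite[Proposition I.3.4]{We}, finitely generated projective modules over a commutative noetherian ring of dimension one are classified by rank and determinant.
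\end{proof}

Put $m=n/\ell$ and define right $H$-modules
$$P_0=ce_0H,\qquad P_\one=ce_\one H,\qquad M=P_\one\oplus P_0^{\,m-1},\qquad Q=c_0H\oplus M^\ell.$$
As $ce_0$ generates the ideal $cH$, the module $Q$ is a progenerator. As $\varepsilon(c)=0$, we have $Q\otimes_H\K\cong\K$.

\begin{proposition}\label{prop:Q}
The module $Q$ satisfies \eqref{eq:grouplike}.
\end{proposition}

\begin{proof}
We compare the two sides on each of the four blocks $c_iH\otimes c_jH$, using \eqref{eq:c} and the isomorphism $fH\otimes_H(H\otimes H)\cong\Delta(f)(H\otimes H)$ for an idempotent $f$. On the block $(0,0)$ both sides are $c_0H\otimes c_0H$.

On the block $(1,1)$ the two sides are $cH\otimes cH$ and $M^\ell\otimes M^\ell$. We have $N\cdot\one=0$, and $\sum_{a\in\Lambda}a=0$ because $n$ is odd. So Lemma \ref{lem:compare} gives $M^N\cong P_0^{\,mN}$ and $cH\cong P_0^{\,n}$. Since $N=\ell^2$ and $m^2N=n^2$, moving multiplicities from one tensor factor to the other yields
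$$M^\ell\otimes M^\ell\cong M^N\otimes M\cong P_0^{\,mN}\otimes M\cong P_0^{\,m}\otimes M^N\cong P_0^{\,m}\otimes P_0^{\,mN}\cong cH\otimes cH.$$

For the block $(0,1)$, let $L=H\cap KG$, a Hopf subalgebra of $H$ with $K\otimes L=KG$. The two sides are induced, along $L\otimes cH\to c_0H\otimes cH$, from
$$X=\big(\Delta(e_\one)(L\otimes cH)\big)^{\ell}\oplus\big(\Delta(e_0)(L\otimes cH)\big)^{n-\ell}\qquad\text{and}\qquad Y=L\otimes M^\ell.$$
The algebra $L$ is a finite product of fields which embed in $K$. It suffices to compare $X$ and $Y$ over one such factor $E\subseteq K$. The map $L\to E\subseteq K$ extends to a character of $KG$, which is given by $e_a\mapsto\delta_{a,b}$ for some $b\in\Lambda$. After extension from $E$ to $K$, our two modules become
$$(ce_{\one-b}\widetilde H)^\ell\oplus(ce_{-b}\widetilde H)^{n-\ell}\qquad\text{and}\qquad(ce_\one\widetilde H)^\ell\oplus(ce_0\widetilde H)^{n-\ell}.$$
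The sums of the indices differ by $nb=0$, so Lemma \ref{lem:compare} applies. The block $(1,0)$ is treated in the same way, since $L$ is cocommutative.
\end{proof}

\begin{theorem}\label{th:one}
The algebra $A=\End_H(Q)$ is free of finite rank over its central subalgebra $\K[z]$. It is a quasi-bialgebra, monoidally Morita equivalent to the Hopf algebra $H$. It has a preantipode and no quasi-antipode.
\end{theorem}

\begin{proof}
As a $\K[z]$-module, $A$ is a nonzero summand of a matrix algebra over $H$, which proves the first claim. Proposition \ref{prop:Q} and Lemma \ref{lem:transport} provide the quasi-bialgebra structure and the monoidal equivalence $\omega=Q\otimes_H-$.

The left $H$-module $\Hom_H(Q,H)$ is a $\K[z]$-family over a Hopf algebra, so it has a dual. Its image under $\omega$ is the regular module $A$, which therefore has a dual in ${}_{A\otimes\K[z]}\M$. By Proposition \ref{prop:criterion}, $A$ has a preantipode.

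Now consider $V=c\widetilde He_0$, with $H$ acting on the left and $T_0$ on the right. We have $e_aV\cong T_a$, so $V$ is a $T_0$-family. For its dual $V^\vee$, given by \eqref{eq:dual}, the identities $s(c)=c$ and $s(e_a)=e_{-a}$ show that $c_0V^\vee=0$ and
$$e_aV^\vee\cong\Hom_{T_0}(T_{-a},T_0)\cong T_a.$$
Hence $\omega(V)$ and $\omega(V^\vee)$ are both isomorphic to $T_\one^{\,\ell}\oplus T_0^{\,n-\ell}$ as $T_0$-modules, and both have determinant $T_{\ell\cdot\one}$. If $A$ were quasi-Hopf, Proposition \ref{prop:obstruction}(ii) would give $T_{\ell\cdot\one}\cong T_{-\ell\cdot\one}$. By Lemma \ref{lem:units}, $\ell^2$ would then divide $2\ell$, which is false.
\end{proof}

\section{An example which survives Morita equivalence}\label{sec:morita}

Theorem \ref{th:one} leaves room for a weak converse to the theorem of Hausser and Nill: every quasi-bialgebra with preantipode might be monoidally Morita equivalent to a quasi-Hopf algebra. We now disprove this as well. The notation of Section \ref{sec:one} is no longer in force.

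We twist a Hopf algebra so that a proper subalgebra contains the new reassociator. Gelaki \cite{Ge} used this device to produce finite-dimensional quasi-Hopf algebras. In our case the subalgebra will be stable under the preantipode without containing $\alpha$ and $\beta$. On the level of categories, the construction is an instance of the idea of graded twisting of Bichon, Neshveyev and Yamashita \cite{BNY}.

\subsection{The construction}

Let $O$ be the coordinate Hopf algebra of $GL_4$. Index the rows and columns of the generic matrix $X=(x_{pi,rj})$ by pairs in $\Z/2\times\Z/2$, and write $X^{-1}=(y_{pi,rj})$. We use two gradings of $O$:
\begin{itemize}
\item the \textbf{degree} $O=\bigoplus_{d\in\Z}O_d$, for which $x_{pi,rj}\in O_1$ and $y_{pi,rj}\in O_{-1}$;
\item the \textbf{parity}, with values in $\Z/2$, for which $|x_{pi,rj}|=|y_{pi,rj}|=i+j$.
\end{itemize}
Each $O_d$ is a subcoalgebra. The maps $\Delta$, $\varepsilon$ and $s$ preserve the total parity. The substitution $X\mapsto(X^{-1})^{\mathrm T}$ defines an involutive Hopf automorphism $\theta$ of $O$, which preserves the parity and changes the sign of the degree.

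Adjoin to $O$ two commuting copies of the Hopf algebra of functions on $\Z/2$, with primitive idempotents $c_0,c_1$ and $f_0,f_1$ and comultiplication as in \eqref{eq:c}. We require that the $c_i$ be central and that
$$f_ja=af_{j+|a|}\qquad(a\in O\text{ of pure parity}).$$
This smash product is a Hopf algebra, because the structure maps of $O$ preserve the parity. It has two commuting involutive Hopf automorphisms. The first fixes $O$ and sends $c_if_j$ to $c_if_{i+j}$. The second extends $\theta$ and fixes the $c_i$ and $f_j$. Let $\widehat U$ be the corresponding skew group algebra, in which they are implemented by commuting group-like involutions $w$ and $h$, respectively.

Let $D$ be the Hopf subalgebra of dimension $8$ with basis $c_if_jw^l$. Put
$$U_0=O_0D,\qquad U_1=O_1Dh=hO_{-1}D,\qquad U=U_0\oplus U_1.$$
For $i,j\in\Z/2$ we have
\begin{equation}\label{eq:graded}
U_iU_j\subseteq U_{i+j},\qquad\Delta(U_i)\subseteq U_i\otimes U_i,\qquad s(U_i)\subseteq U_i.
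\end{equation}
In particular, $U$ is a Hopf subalgebra of $\widehat U$. For $p,r\in\Z/2$, define
$$E_{pr}=c_1f_pw^{p+r},\qquad u_{pr}=\sum_{i,j}x_{pi,rj}f_j,\qquad v_{pr}=\sum_{i,j}y_{pi,rj}f_j.$$
The $E_{pr}$ are matrix units for $c_1D\cong M_2(\K)$. The $2\times2$ matrices $(u_{pr})$ and $(v_{pr})$ are mutually inverse. Indeed, $f_j\,y_{rj',tl}f_l=\delta_{j,j'}\,y_{rj,tl}f_l$, so that
$$\sum_ru_{pr}v_{rt}=\sum_{i,l}\Big(\sum_{r,j}x_{pi,rj}\,y_{rj,tl}\Big)f_l=\delta_{p,t},$$
and the other product is computed in the same way. Also $\varepsilon(u_{pr})=\delta_{p,r}$ and $\varepsilon(E_{pr})=0$. We thus have a gauge transformation of $U$:
\begin{equation}\label{eq:J}
J=c_0\otimes1+\sum_{p,r}E_{pr}\otimes u_{pr}h,\qquad J^{-1}=c_0\otimes1+\sum_{p,r}E_{pr}\otimes hv_{pr}.
\end{equation}

\begin{proposition}\label{prop:sub}
The algebra $A=U_0$, with $\Delta_J$, $\varepsilon$ and $\Phi_J$, is a quasi-bialgebra with preantipode. It is a finite module over an affine central subalgebra.
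\end{proposition}

\begin{proof}
Both $J$ and $J^{-1}$ lie in $\sum_ic_iU_0\otimes U_i$. Since the $c_i$ are central orthogonal idempotents, \eqref{eq:graded} gives $\Delta_J(A)\subseteq A\otimes A$. After multiplication by $c_i\otimes c_j\otimes1$, the four factors of $\Phi_J$ in \eqref{eq:twist} are homogeneous for the $(\Z/2)^3$-grading of $U^{\otimes3}$, of degrees
$$(0,0,j),\qquad(0,i,i),\qquad(0,0,i+j),\qquad(0,i,0).$$
These add up to zero, so $\Phi_J\in A^{\otimes3}$. The same holds for $\Phi_J^{-1}$. Hence $A$ inherits the quasi-bialgebra axioms from $U_J$.

Since $s(c_i)=c_i$, the elements $\alpha,\beta$ of \eqref{eq:twist} satisfy
\begin{equation}\label{eq:odd}
\alpha,\beta\in c_0U_0+c_1U_1.
\end{equation}
So the preantipode $a\mapsto\beta s(a)\alpha$ of $U_J$ maps $A$ into $A$, and its restriction satisfies \eqref{eq:pre}.

The algebra $O_0$ is affine and integral over its even part. By the Artin-Tate Lemma, the even part is affine and $O_0$ is finite over it. This even part is central in $A=O_0D$.
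\end{proof}

\subsection{The generic family and its dual}

Put $R=O_0$. Let $O'$ be the coordinate algebra of $GL_2$, with generic matrix $(x'_{pr})$ and its grading by degree, and put $R'=O'_0$. The spectra of $R$ and $R'$ are the complements of the determinant hypersurfaces in $\mathbb P^{15}$ and $\mathbb P^3$. These hypersurfaces are irreducible, of degrees $4$ and $2$. By \cite[II.6.4, II.6.5 and II.6.16]{Ha}, the maps $d\mapsto[O_d]$ and $d\mapsto[O'_d]$ therefore induce isomorphisms
\begin{equation}\label{eq:pic}
\Z/4\cong\Pic(R),\qquad\Z/2\cong\Pic(R').
\end{equation}
Consider the degree-preserving algebra maps
$$\tau\colon O\to O,\quad X\mapsto X^{\mathrm T},\qquad\qquad\pi\colon O\to O',\quad x_{pi,rj}\mapsto\delta_{i,j}\,x'_{pr}.$$
The gradings by degree are strong, so base change of $O_d$ along $\tau\colon R\to R$ gives $O_d$, and base change along $\pi\colon R\to R'$ gives $O'_d$. Note that $\tau=\theta s$ and that $\pi$ kills the elements of odd parity.

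Define an algebra map $\zeta\colon O\to c_1\widehat U$ by $\zeta(a)=c_1aw^{|a|}$ for $a$ of pure parity. Its image commutes with $O$ and with $D$, and
\begin{equation}\label{eq:zeta}
\zeta(a)h=h\,\zeta(\theta(a)),\qquad s(\zeta(a))=\zeta(s(a)).
\end{equation}
The map $a\otimes b\mapsto\zeta(a)b$ is an algebra isomorphism $O\otimes c_1D\to c_1OD$. In particular, $c_1A\cong R\otimes M_2(\K)$.

For a map $\psi\colon R\to C$ of commutative algebras, let $V_\psi$ be the $C$-family $C\otimes\K^2$ on which $c_0$ acts as zero, $c_1D$ acts as $M_2(\K)$, and $\zeta(a)$ acts as $\psi(a)$. It is the base change of $V=V_{\id}$ along $\psi$. Any $A\otimes C$-module $W$ on which $c_0$ acts as zero and each $\zeta(a)$ acts as $\psi(a)$ is isomorphic to $V_\psi\otimes_CE_{00}W$.

\begin{lemma}\label{lem:dualV}
The $R$-family $V$ has a dual, and $V^\vee\cong V_\tau\otimes_RO_1$.
\end{lemma}

\begin{proof}
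Consider $\widetilde V=U\otimes_AV=V\oplus W$, where $W=U_1\otimes_AV$. As $c_1U_1=h\,\zeta(O_{-1})\,c_1D$, the map $b\otimes v\mapsto h\zeta(b)\otimes v$ identifies $O_{-1}\otimes\K^2$ with $W$ as an $R$-module. Under this identification $c_1D$ acts on $\K^2$, and $\zeta(a)$ acts as $\theta(a)$ for $a\in R$, by \eqref{eq:zeta}.

So $\widetilde V$ is an $R$-family over the quasi-Hopf algebra $U_J$. It has the dual $\widetilde V^*=V^*\oplus W^*$ of \eqref{eq:dual}, and this is a decomposition of $A$-modules because $s(A)\subseteq A$. By \eqref{eq:odd}, both $\alpha$ and $\beta$ map $V$ into $W$ and $W$ into $V$. Hence $\ev$ vanishes on $V^*\otimes_RV$ and on $W^*\otimes_RW$, while $\db$ takes values in $(V\otimes_RW^*)\oplus(W\otimes_RV^*)$. The elements of $\Delta_J(A)$ and $\Phi_J^{\pm1}$ preserve all summands. It follows that the components
$$W^*\otimes_RV\to R\qquad\text{and}\qquad R\to V\otimes_RW^*$$
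are $A$-linear and satisfy the zigzag identities. Thus $V^\vee=W^*$.

On $W^*$, the element $c_0$ acts as zero and $\zeta(a)$ acts as $\theta(s(a))=\tau(a)$. Since $s$ fixes $E_{00}=c_1f_0$, we have $E_{00}W^*\cong\Hom_R(O_{-1},R)\cong O_1$.
\end{proof}

\begin{lemma}\label{lem:factor}
There is an $R'$-family $L$ such that $V_\pi\cong L\otimes V_\varepsilon$.
\end{lemma}

\begin{proof}
Let $L=R'$, with $ab$ acting as $\pi(a)\varepsilon(b)$ for $a\in R$ and $b\in D$. This is an action of $A$ because $\pi$ kills odd elements. As $c_1L=0$, formula \eqref{eq:J} shows that $\Delta_J$ and $\Delta$ define the same action of $A$ on $L\otimes V_\varepsilon$. Thus $D$ acts through the second factor.

An element $a\in R$ of pure parity acts on $V_\varepsilon$ as $\varepsilon(a)w^{|a|}=\varepsilon(a)$. So it acts on $L\otimes V_\varepsilon$ as $\pi(a_1)\varepsilon(a_2)=\pi(a)$. Then $\zeta(a)$ acts as $\pi(a)w^{|a|}=\pi(a)$, as required.
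\end{proof}

\begin{theorem}\label{th:morita}
The quasi-bialgebra $A$ of Proposition \ref{prop:sub} is not monoidally Morita equivalent to any quasi-Hopf algebra.
\end{theorem}

\begin{proof}
Suppose that $\omega\colon{}_A\M\to{}_B\M$ is a monoidal equivalence with $B$ quasi-Hopf. Then $\omega(V)$ is a finitely generated projective module over the domain $R$. Its rank is $\dim\omega(V_\varepsilon)$, which is $2$ by Proposition \ref{prop:obstruction}(i). By \eqref{eq:pic}, its determinant is $O_d$ for some $d\in\Z$.

By Lemma \ref{lem:dualV}, $\omega(V^\vee)$ is obtained from $\omega(V)$ by base change along $\tau$ and tensoring with $O_1$. Its determinant is therefore $O_{d+2}$. By Proposition \ref{prop:obstruction}(ii), this determinant is also $O_{-d}$. Hence $2d+2\equiv0\pmod4$, and $d$ is odd.

On the other hand, $\omega(V_\pi)$ is the base change of $\omega(V)$ along $\pi$, so it has determinant $O'_d$. By Lemma \ref{lem:factor} we have isomorphisms of $R'$-modules
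$$\omega(V_\pi)\cong\omega(L)\otimes\omega(V_\varepsilon)\cong\omega(L)\oplus\omega(L).$$
So $O'_d$ is a square in $\Pic(R')\cong\Z/2$, and $d$ is even. This is a contradiction.
\end{proof}

\subsection{The scope of the Structure Theorem}

We can now collect our results.

\begin{theorem}\label{th:main}
Let $\K$ be any field. For a quasi-bialgebra $A$ over $\K$, consider the following assertions:
\begin{itemize}
\item[(a)] $A$ is a quasi-Hopf algebra;
\item[(b)] $A$ is monoidally Morita equivalent to a quasi-Hopf algebra;
\item[(c)] $-\otimes A\colon{}_A\M\to{}_A^{}\M_A^A$ is an equivalence or, equivalently, $A$ has a preantipode.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] If $A$ has Gelfand-Kirillov dimension zero, then \emph{(a)} and \emph{(c)} are equivalent.
\item[(2)] Some $A$ of Gelfand-Kirillov dimension one satisfies \emph{(b)} and \emph{(c)}, but not \emph{(a)}.
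\item[(3)] Some $A$ satisfies \emph{(c)}, but not \emph{(b)}.
\end{itemize}
In \emph{(2)} and \emph{(3)}, $A$ can be chosen to be a finite module over an affine central subalgebra, and hence an affine noetherian PI algebra. In particular, \cite[Conjecture 4.5]{Sa1} holds over every field.
\end{theorem}

\begin{proof}
The two forms of (c) agree by Theorem \ref{th:structure}, and (a) implies (c) as recalled in Section \ref{sec:prel}. Part (1) then follows from Theorem \ref{th:locfin}. Part (2) is Theorem \ref{th:one}, since an algebra which is finite over a central subalgebra $\K[z]$ has Gelfand-Kirillov dimension one. Part (3) follows from Proposition \ref{prop:sub} and Theorem \ref{th:morita}.
\end{proof}

\begin{remark}
The dimension in (2) is the least possible, by (1). The example for (3) has Gelfand-Kirillov dimension $\dim PGL_4=15$, and we do not claim that this is minimal. We do not know whether (c) implies (b) in Gelfand-Kirillov dimension one.
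\end{remark}

\end{document}
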